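# Eigenvector delocalization and trimmed connectivity determine extreme desynchronization events in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the coupling threshold for extreme events follows a power law in the edge density and in the algebraic connectivity $\lambda_2$. For events caused by a loss of synchrony, we replace this empirical rule with bounds that hold for every graph, with constants independent of its size. The largest attainable synchronization error is bounded above and below by multiples of a weight that measures how far the unstable Laplacian modes are spread over the network. For full-state coupling, the threshold is therefore set by the algebraic connectivity of the graph that remains after the vertices of lowest degree are deleted. The fraction to delete is proportional to the event amplitude. The inverse-$\lambda_2$ law is recovered for amplitudes of order $1/N$. For larger events it can fail by an arbitrarily large factor, even between graphs of equal size, density and extreme Laplacian eigenvalues.

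> An unstable mode does not always cause an extreme event. It may detach one oscillator from a large synchronized population, or it may split the population in two. Eigenvalues cannot tell these cases apart. We prove that one additional quantity, computed from the eigenvectors, fixes the size of the worst burst up to constant factors. This leads to a simple recipe for the coupling threshold: sort the vertices by degree, discard the lowest few, and compute the algebraic connectivity of the rest.

## I. Introduction

Seizures, blackouts and rogue waves are rare, large excursions of systems with many interacting parts [1]. In networks of nearly identical chaotic units, one route to such events is bubbling, in which a nearly synchronous state is interrupted by bursts of desynchronization [2,3].

Hechler, Bröhl, Feudel and Lehnertz [4] measured the coupling threshold $k_{\rm th}$ for extreme events in four model systems on random, small-world and scale-free networks. They found approximate power laws in the edge density $\epsilon$ and in $\lambda_2$. The cleanest case was bubbling of Rössler oscillators, where $k_{\rm th}\propto\lambda_2^{-1}$ held for all topologies tested. They asked whether such relations extend to more general couplings, and how topology affects the intensity of events.

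Existing theory identifies when synchrony is unstable. The master stability function [5] reduces this question to Laplacian eigenvalues, and bubbling is detected by applying it to all invariant measures or periodic orbits in the attractor [2,6]. Small mismatches in the stable regime are treated in Refs. [7,8], and finite-time bubbling criteria are compared numerically in Ref. [9].

The closest work on the extent of bursts is by Restrepo, Ott and Hunt. They showed by linear analysis and simulation that a burst begins in the shape of the unstable eigenvector and can be localized [6]. They also found that a localized instability can spread over an entire ring [10]. Linear theory alone therefore does not give the size of an event. Graph limits describe large dense networks [11,12], and Sclosa and Tanzi [13] recently used Lyapunov functions to obtain synchronization of all but a vanishing fraction of vertices on quasirandom graphs.

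To our knowledge, no earlier result bounds the amplitude of bursts from both sides on arbitrary graphs. We prove such bounds and derive the threshold law from them.

## II. Methods

We consider $N\ge2$ units $x_i\in\mathbb R^d$ on a simple undirected graph $G$ with adjacency matrix $A$:

$$\dot x_i=f(x_i)+g_i(x_i)+\frac{k}{N-1}\sum_{j}A_{ij}H(x_i,x_j).\tag{1}$$

The functions $f$ and $H$ are $C^2$, and $H(x,x)=0$. The coupling may be nonlinear. We assume that the isolated unit $\dot s=f(s)$ has a compact, invariant, asymptotically stable set $\mathcal A$, which need not be hyperbolic. We fix a closed ball $\Omega$ with $\mathcal A$ in its interior. The mismatches $g_i$ are $C^1$, with $|g_i|,|Dg_i|\le\eta\le1$ on $\Omega$.

Norms over vertices are averages: $\|u\|_p=(N^{-1}\sum_i|u_i|^p)^{1/p}$ and $\langle u,v\rangle=N^{-1}\sum_iu_i\cdot v_i$. The projection $\Pi$ subtracts the mean. Our observable is the synchronization error used in Refs. [4,9],

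$$S(t)=\|\Pi x(t)\|_1 .$$

For $0<\rho\le1$, consider all solutions whose units start in $\Omega$ within distance $\rho$ of a common point of $\mathcal A$. Let $S_{\max}$ be the supremum of $S(t)$ over these solutions and over all times before a unit leaves $\Omega$. If the units stay in $\Omega$, this covers all $t\ge0$. The threshold for events of amplitude $\Theta$ is

$$k_{\rm th}(\Theta)=\sup\{k:\ S_{\max}\ge\Theta\}.$$

Except in Theorem 3, $k$ ranges over an arbitrary fixed interval $(0,k_{\max}]$.

**Node dynamics.** Put $B(x)=\partial_2H(x,x)$. Let $\Phi_\alpha(t,t')$ be the propagator of the master stability equation

$$\dot\xi=[Df(s(t))-\alpha B(s(t))]\,\xi .\tag{2}$$

Define

$$\Lambda(\alpha)=\lim_{t\to\infty}\frac1t\ln\max_{s(0)\in\mathcal A}|\Phi_\alpha(t,0)|,\qquad \mathcal U=\{\alpha\ge0:\Lambda(\alpha)\ge0\}.$$

By subadditivity the limit is an infimum, so $\mathcal U$ is closed.

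We speak of *full-state coupling* if $B$ is the identity, as for the Rössler network of Ref. [4]. Then $\Lambda(\alpha)=\chi-\alpha$, where $\chi$ is the supremum of the top Lyapunov exponents of the ergodic measures on $\mathcal A$ [14]. In this case we assume $\chi>0$ and set $\mathcal U^\circ=[0,\chi)$. For other couplings, $\mathcal U^\circ$ is the set of $\alpha\ge0$ for which Eq. (2) has a positive Floquet exponent on some periodic orbit or equilibrium in $\mathcal A$.

**Topology.** Let $L$ be the graph Laplacian and $\mathcal L=L/(N-1)$. The spectrum of $\mathcal L$ lies in $[0,2]$. For $J\subset\mathbb R$, let $P_J$ project orthogonally onto the span of the mean-zero eigenvectors of $\mathcal L$ with eigenvalues in $J$. The *weight* of these modes is

$$w(J)=\max_{u\in[-1,1]^N}\|P_Ju\|_2^2,\qquad W(\lambda)=w([0,\lambda]).\tag{3}$$

The weight is monotone and subadditive in $J$. Averaging over random sign vectors gives

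$$\operatorname{rank}P_J/N\le w(J)\le1 .$$

A single mode $v$ has weight $\|v\|_1^2/\|v\|_2^2$. This is of order $1/N$ if $v$ sits on a few vertices, and of order one if $v$ is extended. In general, semidefinite programming gives $w$ within a factor $\pi/2$ [15].

Finally, let $G^{(q)}$ be obtained from $G$ by deleting the $\lfloor qN\rfloor$ vertices of lowest degree, with ties broken arbitrarily. The *trimmed connectivity* is

$$\mu(q)=\lambda_2(G^{(q)})/(N-1).\tag{4}$$

Positive constants $c,C$ may depend on $f,H,\mathcal A,\Omega$ and on the quantities declared fixed in a statement. They never depend on $N$, $G$, $k$, $\rho$, $\Theta$ or the mismatches.

## III. Results

Our main result relates the size of the worst event to the weight of the unstable modes. It is proved in Appendices A–C.

**Theorem 1 (amplitude).** *Fix $k_{\max}$, an open set $U\supset\mathcal U$ and a compact set $I\subset\mathcal U^\circ$. For every graph, every $k\le k_{\max}$ and every choice of mismatches,*

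$$S_{\max}\le C\,[\,w(U/k)+\rho+\eta\,],\tag{5}$$

$$S_{\max}\ge c\,w(I/k)\quad\text{if }\ \eta\le c\rho^2w(I/k).\tag{6}$$

For full-state coupling, any fixed margin $\gamma>0$ and small enough mismatch, this reads

$$c\,W\!\Big(\frac{\chi-\gamma}{k}\Big)\le S_{\max}\le C\Big[W\!\Big(\frac{\chi+\gamma}{k}\Big)+\rho+\eta\Big].\tag{7}$$

The upper bound applies to linearly unstable networks and has no time limit. Some units may leave the synchronous state for good, but they cannot draw the rest after them when the unstable weight is small. The lower bound does not decrease with $\rho$, so arbitrarily small perturbations reach this amplitude.

For full-state coupling the eigenvectors can be eliminated altogether (Appendix D).

**Theorem 2 (threshold).** *Assume full-state coupling, and fix $k_{\max}$ and $0<\gamma<\chi$. There are $C\ge1$ and $\Theta_0>0$ such that, for every graph and all $\Theta\le\Theta_0$, $\rho\le\Theta/C$ and $\eta\le\rho^2\Theta$,*

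$$\min\Big\{k_{\max},\ \frac{\chi-\gamma}{\mu(C\Theta)}\Big\}\ \le\ k_{\rm th}(\Theta)\ \le\ \frac{\chi+\gamma}{\mu(\Theta/C)} .\tag{8}$$

If $\Theta<1/(CN)$, no vertex is deleted. Within the scanned range, $k_{\rm th}\lambda_2/(N-1)$ then differs from $\chi$ by at most $\gamma$. This is the inverse-$\lambda_2$ law, and it describes events small enough for a single unit to cause. At fixed $\Theta$ and large $N$, trimming can change the answer.

For a sequence of graphs we write $k_{\rm th}\to k_*$ in the following sense. Take $k_{\max}>k_*$ and any tolerance. For all sufficiently small $\Theta$, with $\rho,\eta$ as in Theorem 2, $k_{\rm th}$ is within that tolerance of $k_*$ for all large $N$. Equation (7) gives the criterion

$$W(\ell-\gamma)\to0\ \text{ and }\ \liminf W(\ell+\gamma)>0\ \text{ for all }\gamma>0\quad\Longrightarrow\quad k_{\rm th}\to\chi/\ell .\tag{9}$$

We now apply these results, with full-state coupling throughout.

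**Density and algebraic connectivity do not determine the threshold.** Let $N=2r+m$, and let $\vee$ join two graphs by all edges between them. Consider

$$G_1=(K_r\cup K_r)\vee K_m,\qquad G_2=(K_1\cup K_{r,r-1})\vee K_m .$$

Both have $r(r-1)+2rm+m(m-1)/2$ edges. Their Laplacian spectra, with multiplicities in brackets, are

$$G_1:\quad 0,\ \ m,\ \ (r+m)^{[2r-2]},\ \ N^{[m]},$$

$$G_2:\quad 0,\ \ m,\ \ (r+m-1)^{[r-1]},\ \ (r+m)^{[r-2]},\ \ N-1,\ \ N^{[m]} .$$

Thus $N$, $\epsilon$, $\lambda_2$ and $\lambda_N$ agree exactly. All ordered eigenvalues but one agree to within $1$.

In $G_1$, the eigenvector for $\lambda_2=m$ equals $\pm1$ on the two copies of $K_r$ and vanishes on $K_m$. Its weight is $2r/N$. In $G_2$, it equals $2r-1$ on $K_1$, equals $-1$ on $K_{r,r-1}$, and vanishes on $K_m$. Its weight is below $4/N$. The next $2r-3$ modes of $G_2$ have weight at least $(2r-3)/N$. If $m/N\to\beta\in(0,1)$, criterion (9) yields

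$$k_{\rm th}(G_1)\to\frac{\chi}{\beta},\qquad k_{\rm th}(G_2)\to\frac{2\chi}{1+\beta}.\tag{10}$$

The ratio is $10.5$ for $\beta=0.05$ and is unbounded as $\beta\to0$. Hence no function of $N,\epsilon,\lambda_2,\lambda_N$ predicts the threshold within a constant factor on all graphs.

**Random, small-world and scale-free networks.** Place the vertices on a ring. Join pairs independently, with probability $1-p+p\epsilon$ if their distance is at most $\epsilon N/2$, and with probability $p\epsilon$ otherwise. The density tends to $\epsilon$, the parameter $p$ plays the role of the rewiring probability, and $p=1$ gives the random graph.

The matrix $\mathbb E\mathcal L$ is circulant. Its nontrivial eigenvalues are $\epsilon-(1-p)\sin(\pi j\epsilon)/(\pi j)+o(1)$ for $1\le j\le N/2$ (cf. Refs. [11,16]). The least limiting value $\ell$ occurs at $j=1$. The matrix Bernstein inequality [17] gives $\|\mathcal L-\mathbb E\mathcal L\|_{2\to2}=O(\sqrt{\ln N/N})$ with probability tending to one. Therefore $W(\ell-\gamma)=0$, while the test vector $u_i=\cos(2\pi i/N)$ shows that $W(\ell+\gamma)\ge\frac12-o(1)$. In probability,

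$$k_{\rm th}\to\frac{\chi}{\epsilon-(1-p)\sin(\pi\epsilon)/\pi}.\tag{11}$$

The slowest modes carry weight of order one here, which explains why $\lambda_2$ works for these ensembles.

Equation (11) is a power law in $\epsilon$ only for $p=1$. With $y=\pi\epsilon$, its local exponent is

$$\frac{d\ln k_{\rm th}}{d\ln\epsilon}=-\frac{y\,[1-(1-p)\cos y]}{y-(1-p)\sin y}\in[-3,-1].$$

The range follows from $y\cos y\le\sin y\le y(2+\cos y)/3$ on $[0,\pi]$. The exponent is close to $-3$ when $p\ll\epsilon^2\ll1$. This agrees qualitatively with Ref. [4], where the fitted slopes steepen to about $-2.5$ at weak rewiring.

For scale-free growth, let each new vertex bring $m\approx\beta N$ edges, with $\beta\le1/2$. Start from a seed with $m+O(1)$ vertices and $o(N^2)$ edges, so that $\epsilon\to2\beta(1-\beta)$. One of the last $\lfloor qN\rfloor+1$ vertices survives trimming, and its degree is at most $m+qN$. On $n$ vertices, $\lambda_2$ is at most $n/(n-1)$ times the minimum degree [18]. Hence $\mu(q)\le\beta+q+o(1)$. By Theorem 2, the limiting threshold is at least $1+\sqrt{1-2\epsilon}$ times that of a random graph of equal density.

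**Rewiring.** Suppose $G$ and $G'$ differ in a fraction $\Delta$ of all vertex pairs. For fixed $\gamma>0$, Appendix D shows that

$$W_G(\lambda)\le W_{G'}(\lambda+\gamma)+C\Delta .\tag{12}$$

The limits (10) and (11) therefore survive any modification of $o(N^2)$ edges. In contrast, deleting fewer than $N$ edges can always reduce $\lambda_2$ to zero.

**Sparse networks.** The constants above depend on $k_{\max}$, and thresholds of sparse graphs grow with $N$. The weight still controls these thresholds, with less precision (Appendix E). For $0<q\le1/2$, put $\lambda(q)=\min\{\lambda:W(\lambda)\ge q\}$.

**Theorem 3 (arbitrary density).** *Let $H(x,y)=y-x$ and $\chi>0$, and let $k$ range over $(0,\infty)$. There are $c,C,\Theta_0>0$ such that, for every graph and all $\Theta\le\Theta_0$, $\rho\le c\Theta$ and $\eta\le\rho^2\Theta$,*

$$\frac{c}{\lambda(C\sqrt\Theta)\,\ln(1/\rho)}\le k_{\rm th}(\Theta)\le\frac{C}{\lambda(c\Theta^2)} .\tag{13}$$

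## IV. Discussion

For desynchronization events, $\lambda_2$ marks the coupling at which the first mode becomes unstable. An event of a given amplitude becomes possible only when the unstable modes carry a comparable weight. The two conditions agree for the large random and small-world networks considered above, and they can be arbitrarily far apart on other graphs. For this mechanism, Theorem 1 also answers the question of how topology limits event intensity, and it includes nonlinear pairwise coupling.

The results bear on the proposal in Ref. [4] to mitigate extreme events by adjusting $\lambda_2$. In a large dense network, adding links to a few poorly connected vertices can raise $\lambda_2$ greatly. By Eq. (12), it leaves the limiting threshold for network-wide events unchanged. Moving that threshold requires changing a nonvanishing fraction of all vertex pairs.

Three limitations should be noted.

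1. We treat events in the synchronization error. The mean-field events that Ref. [4] attributes to crises or intermittency in its other three systems are not covered.
2. Our threshold is a worst-case quantity. The upper bounds exclude events on all admissible trajectories. The lower bounds produce an event but do not give its frequency. A finite record can show a smaller threshold, and simulated bubbling does cease before the last periodic orbit becomes transversally stable [9].
3. The constants are not evaluated, so we do not claim that the mismatch used in Ref. [4] meets our smallness conditions. For couplings other than full-state, the two bounds of Theorem 1 match only to the extent that periodic orbits detect the instability.

Relating $w$ to the rate of events, and removing the logarithm from Eq. (13), remain open.

## Data availability

This work is analytical. No simulations were run and no data were generated.

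## Appendix A: Functions of the Laplacian

Put $M=k\mathcal L=M_0-Z$. Here $Z=kA/(N-1)$, and $M_0$ is diagonal with entries $\alpha_i=k\deg(i)/(N-1)$. With $\kappa=2k_{\max}$, the spectrum of $M$ and all $\alpha_i$ lie in $J_0=[0,\kappa]$. Since $0\le Z_{ij}\le\kappa/N$,

$$\|Zu\|_\infty\le\kappa\|u\|_1.\tag{A1}$$

For a matrix-valued function $F$, let $F(M)$ act as $F(\alpha)$ on the eigenspace of $M$ with eigenvalue $\alpha$. The following lemma lets us separate modes in the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ without losing powers of $N$.

**Lemma 1.** *If $F$ is $C^2$ and supported in $[-1,\kappa+1]$, then $\|F(M)\|_{p\to p}\le C\|F\|_{C^2}$ for $p=1,\infty$.*

*Proof.* Duhamel's formula gives

$$e^{i\tau M}=e^{i\tau M_0}-i\int_0^\tau e^{i(\tau-\tau')M_0}Z\,e^{i\tau'M}\,d\tau' .$$

The diagonal factors preserve $\|\cdot\|_\infty$. By unitarity, $\|e^{i\tau'M}u\|_1\le\|u\|_2\le\|u\|_\infty$. With (A1), this yields

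$$\|e^{i\tau M}\|_{p\to p}\le1+\kappa|\tau|\tag{A2}$$

for $p=\infty$, and by symmetry for $p=1$. Now use the usual Fourier representation $F(M)=\int e^{i\tau M}\otimes\hat F(\tau)\,d\tau$. The Cauchy–Schwarz inequality and Plancherel's theorem give $\int(1+|\tau|)|\hat F|\,d\tau\le C\|F\|_{C^2}$. ∎

Let $s(t)\in\Omega$ solve $\dot s=f(s)$, and put $e_i=x_i-s$. Since $H(x,x)=0$, we have $\partial_1H(x,x)=-B(x)$. While all units are in $\Omega$, Taylor's theorem and (A1) give

$$\dot e=[Df(s)-M\otimes B(s)]\,e+R(e)+g(s+e),\tag{A3}$$

with

$$|R_i(e)|\le C(|e_i|^2+\|e\|_2^2),\qquad \|R(e)-R(e')\|_\infty\le C(\|e\|_\infty+\|e'\|_\infty)\|e-e'\|_\infty .\tag{A4}$$

The linear part of (A3) has propagator $\Phi_M(t,t')$, which commutes with $\Pi$.

## Appendix B: Upper bound on the amplitude

Write $w=w(U/k)$ and $z=w+\rho+\eta$. Since $S\le\operatorname{diam}\Omega$, it suffices to prove (5) for $z$ below a fixed constant.

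Choose $\gamma>0$ so that the $3\gamma$-neighborhood of $\mathcal U\cap J_0$ lies in $U$. Let $U_0$ be the open $\gamma$-neighborhood of $\mathcal U\cap J_0$. Choose a smooth $\psi$ supported in $U$, with $0\le\psi\le1$ and $\psi=1$ on $U_0$. Call vertex $i$ *bad* if $\alpha_i\in U_0$, and *good* otherwise.

**Step 1: if $w>0$, the fraction $b$ of bad vertices is at most $Cw$.** Let $n=\operatorname{rank}P_{U/k}$, so that $1\le n\le Nw$. The $i$th coordinate vector is mapped by $M-\alpha_i$ to a vector of squared Euclidean length at most $\kappa^2/N$. If $i$ is bad, its component on the eigenvalues outside $U$ therefore has squared length at most $\kappa^2/(N\gamma^2)$.

For $N\ge N_0=2\kappa^2/\gamma^2$ this is at most $1/2$. Summing the complementary components over bad vertices gives $bN/2\le n+1$, where the extra $1$ allows for the constant eigenvector. Hence $b\le4w$. For $N<N_0$ we have $b\le1\le N_0w$.

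**Step 2: a contraction time.** The set $\Sigma=J_0\setminus U_0$ is compact, and $\Lambda<0$ on it. For each $\alpha\in\Sigma$ there is a time $t_0$ with $\max_{\mathcal A}|\Phi_\alpha(t_0,0)|<1/2$. This inequality persists on a complex disc around $\alpha$. Iteration and compactness give $|\Phi_\alpha(t,0)|\le Ce^{-ct}$ on a complex neighborhood of $\Sigma$. Cauchy's estimates give the same decay for two $\alpha$-derivatives on a smaller neighborhood.

Apply Lemma 1 to $(1-\psi(\alpha))\Phi_\alpha(T,0)$, cut off smoothly just outside $J_0$. For a sufficiently large fixed $T$,

$$\|(1-\psi)(M)\,\Phi_M(T,0)\|_{p\to p}\le\tfrac14\quad(p=1,\infty),\qquad |\Phi_\alpha(T,0)|\le\tfrac14\quad(\alpha\in\Sigma).\tag{B1}$$

The $C^2$ norm in $\alpha$ depends continuously on $s(0)$. So (B1) holds for all $s(0)$ in a neighborhood of $\mathcal A$ that does not depend on the graph.

An asymptotically stable compact set has arbitrarily small compact neighborhoods that the flow maps into their own interior at every positive time [19]. Fix such a neighborhood $V\subset\Omega$ on which (B1) holds.

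**Step 3: one time step.** Let $X_n$ be the mean of the units at time $nT$, and suppose $X_n\in V$. Put

$$E_n=S(nT),\qquad Q_n=\max_{i\ \rm good}|x_i(nT)-X_n| .$$

Shift time by $nT$ and use (A3) with $s(0)=X_n$, so that $e(0)$ has mean zero. Since the $e_i$ are bounded, (A1) and (A4) give $|\dot e_i|\le C(|e_i|+\|e\|_1+\eta)$. Gronwall's inequality yields, on $[0,T]$,

$$\|e(t)\|_1\le C(E_n+\eta),\qquad |e_i(t)|\le C(|e_i(0)|+E_n+\eta).\tag{B2}$$

Assume first that $w>0$. A good vertex obeys

$$\dot e_i=[Df(s)-\alpha_iB(s)]e_i+O(|e_i|^2+\|e\|_1+\eta).$$

Subtracting the new mean costs at most $\|e(T)\|_1$. From (B1) and (B2) we obtain

$$Q_{n+1}\le\tfrac14Q_n+C_0(z+E_n+Q_n^2).\tag{B3}$$

On bad vertices we use only boundedness. Step 1 and (B2) then give

$$\|R(e)\|_1\le C\|e\|_2^2\le C(w+\eta+E_n^2+Q_n^2).$$

For $u,u'\in[-1,1]^N$ with $u$ of mean zero,

$$|\langle u',\psi(M)u\rangle|\le\|P_{U/k}u'\|_2\,\|P_{U/k}u\|_2\le w .$$

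Applying this to each component of $e(0)$, rescaled by $\operatorname{diam}\Omega$, gives $\|\psi(M)e(0)\|_1\le Cw$.

The absolute row and column sums of $M$ are at most $\kappa$. Hence $\Phi_M(t,t')$ is bounded in $\|\cdot\|_1$ and $\|\cdot\|_\infty$ on $[0,T]$. Split $e(0)=(1-\psi)(M)e(0)+\psi(M)e(0)$ in Duhamel's formula for $\Pi e(T)$. With $C_0\ge1$ large enough, this gives

$$E_{n+1}\le\tfrac14E_n+C_0(z+E_n^2+Q_n^2).\tag{B4}$$

**Step 4: induction.** Set $C_1=4C_0$ and $C_2=4C_0(1+C_1)$. Initially $E_0,Q_0\le2\rho$, and $X_0\in V$ for small $z$. If $(C_1^2+C_2^2)z\le1$, then (B3) and (B4) preserve the bounds $E_n\le C_1z$ and $Q_n\le C_2z$.

By (B2), $X_{n+1}$ lies within $Cz$ of the time-$T$ image of $V$. For small $z$ it is therefore in $V$, and the induction continues. Equation (B2) gives $S\le Cz$ at all intermediate times before an exit from $\Omega$.

If $w=0$, then $\psi(M)\Pi=0$. Define $Q_n$ as the maximum over all vertices, so that $E_n\le Q_n$. Duhamel's formula and (B1) with $p=\infty$ give $Q_{n+1}\le Q_n/4+C(Q_n^2+\eta)$. The same induction applies. This proves (5). ∎

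## Appendix C: Lower bound on the amplitude

We use the Lyapunov–Perron method in two norms at once. The maximum norm keeps the nonlinearity small. The mean norm keeps the error small relative to the weight.

By compactness and subadditivity of $w$, it suffices to treat a sufficiently small interval $I$ around a given $\alpha_*\in\mathcal U^\circ$. Write $w=w(I/k)$ and assume $w>0$.

**Step 1: a reference orbit.** There is an orbit $s(t)$ in $\mathcal A$ on which Eq. (2) has a positive exponent at $\alpha_*$, and which has the following property.

For every real $\alpha'$, every $\iota>0$, and every $\nu$ that is not a Lyapunov exponent at $\alpha'$, there are projections $\mathsf Q_\alpha(t)$ carried by Eq. (2). They are analytic in $\alpha$ on a disc around $\alpha'$ and real for real $\alpha$. At $\alpha'$ they select the exponents below $\nu$. On the disc,

$$\begin{aligned}|\Phi_\alpha(t,t')\mathsf Q_\alpha(t')|&\le Ce^{\nu(t-t')+\iota|t'|}&&(t\ge t'),\\ |\Phi_\alpha(t,t')(1-\mathsf Q_\alpha(t'))|&\le Ce^{\nu(t-t')+\iota|t'|}&&(t\le t').\end{aligned}\tag{C1}$$

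For a periodic orbit or equilibrium, this is Floquet theory. One takes the Riesz projection of the monodromy matrix.

For full-state coupling, take an ergodic measure whose top exponent exceeds $\alpha_*$. The Oseledets–Pesin estimates [20] state that, on almost every orbit and for every $\iota>0$, the projections $\mathsf P_j$ belonging to the exponents $\chi_j$ satisfy

$$|\Phi_0(t,t')\mathsf P_j(t')|\le C_\iota\, e^{\chi_j(t-t')+\iota|t-t'|+\iota|t'|}.\tag{C2}$$

Here $\Phi_\alpha=e^{-\alpha(t-t')}\Phi_0$. So (C1) holds with $\mathsf Q=\sum_{\chi_j<\alpha'+\nu}\mathsf P_j$, after decreasing $\iota$ and shrinking the disc.

**Step 2: a growing linear solution.** Choose $\sigma>0$ below the top exponent at $\alpha_*$ and different from all exponents there. Use (C1) with $\alpha'=\alpha_*$ and $\nu=\sigma$. Take a real unit vector $a$ in the range of $1-\mathsf Q_{\alpha_*}(0)$, and put

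$$\xi_\alpha(t)=\frac{\Phi_\alpha(t,0)(1-\mathsf Q_\alpha(0))a}{a\cdot(1-\mathsf Q_\alpha(0))a}.$$

On a small disc around $\alpha_*$, this is analytic in $\alpha$, with $a\cdot\xi_\alpha(0)=1$ and $|\xi_\alpha(t)|\le Ce^{\sigma t}$ for $t\le0$.

Let $I$ lie inside this disc. Choose smooth functions $\theta,\tilde\theta$ with values in $[0,1]$, supported in its real diameter, with $\theta=1$ on $I$ and $\tilde\theta=1$ on the support of $\theta$. Let $u$ attain the maximum defining $w$. Set

$$v=\theta(M)\Pi u,\qquad \omega=\|v\|_1\ge\langle u,v\rangle\ge w,\qquad e^0(t)=\big(\tilde\theta\,\xi(t)\big)(M)\,v .$$

Then $e^0$ has mean zero and solves the linear part of (A3). Also $a\cdot e_i^0(0)=v_i$, so $\|e^0(0)\|_1\ge\omega$.

Write $[h]_{p,\sigma}=\sup_{t\le0}e^{-\sigma t}\|h(t)\|_p$. Cauchy's estimates and Lemma 1 give

$$[e^0]_{\infty,\sigma}\le C_3,\qquad [e^0]_{1,\sigma}\le C_3\omega .\tag{C3}$$

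**Step 3: solving the forced equation.** For each $\alpha'\in J_0$, use (C1) with some $\nu\in(\sigma,3\sigma/2)$ and with $\iota=\sigma/4$. Define a Green's function for Eq. (2) as $\Phi_\alpha(t,t')\mathsf Q_\alpha(t')$ for $t>t'$, and as $-\Phi_\alpha(t,t')(1-\mathsf Q_\alpha(t'))$ for $t<t'$.

Combine finitely many of these by a smooth partition of unity on $J_0$. The result $\Gamma_\alpha(t,t')$ is a Green's function for every $\alpha\in J_0$. For $t,t'\le0$, its $C^2$ norm in $\alpha$ is at most $Ce^{\sigma t+7\sigma|t'|/4}$.

The function $\mathcal Gh(t)=\int_{-\infty}^0\Gamma_M(t,t')h(t')\,dt'$ therefore solves the linear part of (A3) with forcing $h$. By Lemma 1,

$$[\mathcal Gh]_{p,\sigma}\le C\,[h]_{p,2\sigma}\qquad(p=1,\infty).\tag{C4}$$

**Step 4: the nonlinear solution.** Define $T$ by $e^{-\sigma T}=\rho$. Let $\delta>0$ be a small constant, and assume $\eta\le\delta^2\rho^2w$. Consider the map

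$$e\mapsto\delta e^0+\mathcal G\big[R(e)+\mathbf 1_{t\ge-T}\,g(s+e)\big]$$

on continuous functions with $[e]_{\infty,\sigma}\le2C_3\delta$ and $[e]_{1,\sigma}\le2C_3\delta\omega$. This set is complete in $[\cdot]_{\infty,\sigma}$. For small $\delta$, all points $s+e_i$ lie in the interior of $\Omega$.

By (A4) and $\|e\|_2^2\le\|e\|_\infty\|e\|_1$,

$$[R(e)]_{\infty,2\sigma}\le C\delta^2,\qquad [R(e)]_{1,2\sigma}\le C\delta^2\omega .$$

In both norms, the mismatch term is at most $\eta e^{2\sigma T}\le\delta^2w\le\delta^2\min(1,\omega)$. By (A4), (C4) and $|Dg_i|\le\eta$, the map has Lipschitz constant at most $C\delta$ in $[\cdot]_{\infty,\sigma}$. For small $\delta$ it therefore preserves the set and is a contraction.

Its fixed point gives a solution $x=s+e$ of Eq. (1) on $[-T,0]$. The initial offset is $\|e(-T)\|_\infty\le2C_3\delta\rho\le\rho$. At the final time,

$$S=\|\Pi e(0)\|_1\ge\delta\omega-C\delta^2\omega\ge\tfrac12\delta w .$$

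This proves (6). ∎

## Appendix D: Trimming and rewiring

**Lemma 2.** *Fix $0<\gamma\le1$. For every graph and all $0<q\le\gamma/12$,*

$$W(\mu(q)-\gamma)\le Cq,\qquad W(\mu(q)+\gamma)\ge cq .$$

*Proof.* Write $\mu=\mu(q)\le2$. Let $Y$ be the set of the $n=\lfloor qN\rfloor$ deleted vertices.

For the first bound we may assume $\mu\ge\gamma$. Choose a smooth cutoff $0\le\theta\le1$ that equals $1$ on $[0,\mu-\gamma]$ and vanishes above $\mu-\gamma/2$, with $C^2$ norm bounded in terms of $\gamma$. For $u\in[-1,1]^N$, put $v=\theta(\mathcal L)\Pi u$. Lemma 1 gives $\|v\|_\infty\le C$. Since $v$ has mean zero, its mean over $G^{(q)}$ is $O(q)$. Discarding the edges that meet $Y$ gives

$$(\mu-\gamma/2)\|v\|_2^2\ge\langle v,\mathcal Lv\rangle\ge\mu(\|v\|_2^2-Cq).$$

Hence $\|P_{[0,\mu-\gamma]}u\|_2^2\le\|v\|_2^2\le Cq$.

For the second bound, suppose first that $n=0$. Then $\mu$ is an eigenvalue of $\mathcal L$ with a mean-zero eigenvector, so $W(\mu)\ge1/N>q$.

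Otherwise $n\ge qN/2$ and $1/N\le q$. Every $v\in[-1,1]^N$ satisfies

$$W(\mu+\gamma)\ge\|\Pi v\|_2^2-\frac{\langle v,\mathcal Lv\rangle}{\mu+\gamma}.\tag{D1}$$

There are two cases.

*Every vertex of $Y$ has degree at most $(\mu+\gamma/2)(N-1)$.* Let $v$ consist of independent random signs on $Y$ and zeros elsewhere. The expectation of the right side of (D1) is at least

$$\frac nN\Big(1-\frac1N-\frac{\mu+\gamma/2}{\mu+\gamma}\Big)\ge\frac q2\Big(\frac\gamma6-q\Big)\ge\frac{\gamma q}{24}.$$

*Some vertex of $Y$ has larger degree.* Then so does every remaining vertex, and all degrees in $G^{(q)}$ exceed $(\mu+\gamma/4)(N-1)$. Let $v$ be a mean-zero eigenvector for $\lambda_2(G^{(q)})$, extended by zero and scaled so that $\|v\|_\infty=1$. The eigenvalue equation at a vertex with $|v_i|=1$ gives $\gamma/4\le2\|v\|_1$. Thus $\|v\|_2^2\ge\gamma^2/64$. Moreover $\langle v,\mathcal Lv\rangle\le(\mu+2q)\|v\|_2^2$. Now (D1) gives $W(\mu+\gamma)\ge\gamma^3/384\ge cq$. ∎

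*Proof of Theorem 2.* Use Theorem 1 with $U=(-1,\chi+\gamma/2)$ and $I=[0,\chi-\gamma/2]$. Use Lemma 2 with margin $\gamma'=\min\{1,\gamma/(2k_{\max})\}$.

If $k\mu(q)\ge\chi+\gamma$, then $w(U/k)\le W(\mu(q)-\gamma')\le C'q$. For $q=\Theta/C$ and large $C$, Eq. (5) gives $S_{\max}<\Theta$.

If $k\mu(q)\le\chi-\gamma$, then $w(I/k)\ge W(\mu(q)+\gamma')\ge c'q$. For $q=C\Theta$ and large $C$, we have $c\,w(I/k)\ge\Theta$. The condition in (6) then follows from $\eta\le\rho^2\Theta$, and so $S_{\max}\ge\Theta$.

The choice $\Theta_0=\gamma'/(12C)$ keeps both values of $q$ admissible. ∎

*Proof of Eq. (12).* Each changed edge contributes at most $4/(N(N-1))$ to $\|\mathcal L-\mathcal L'\|_{\infty\to1}$, so this norm is at most $2\Delta$. Duhamel's formula and (A2) give

$$\|e^{i\tau\mathcal L}-e^{i\tau\mathcal L'}\|_{\infty\to1}\le2\Delta\,|\tau|(1+2|\tau|)^2 .$$

We may assume $0\le\lambda\le2$. Choose a smooth cutoff $0\le\theta\le1$ that equals $1$ on $[0,\lambda]$ and vanishes outside $[-1,\lambda+\gamma]$, with derivatives bounded in terms of $\gamma$. Integration against $|\hat\theta|$ gives $\|\theta(\mathcal L)-\theta(\mathcal L')\|_{\infty\to1}\le C\Delta$. For a maximizer $u$ of $W_G(\lambda)$,

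$$W_G(\lambda)\le\langle u,\theta(\mathcal L)\Pi u\rangle\le\langle u,\theta(\mathcal L')\Pi u\rangle+C\Delta\le W_{G'}(\lambda+\gamma)+C\Delta .\qquad∎$$

## Appendix E: Networks of arbitrary density

We prove Theorem 3. The coupling is now linear, so the constants in (A4) do not depend on $k$.

**Upper bound.** Put $y=\Pi x$ and $\lambda=\lambda(q)$. The modes below $\lambda$ have weight less than $q$, so $\|P_{[0,\lambda)}y\|_2^2\le C_4q$. If $\ell_f$ is the Lipschitz constant of $f$ on $\Omega$, then

$$\tfrac12\tfrac{d}{dt}\|y\|_2^2\le\ell_f\|y\|_2^2+\eta\|y\|_2-k\lambda(\|y\|_2^2-C_4q).$$

Suppose $k\lambda\ge2(\ell_f+1)$. The right side is then nonpositive whenever $\|y\|_2\ge\max\{\eta,\sqrt{2C_4q}\}$. Therefore

$$S\le\|y\|_2\le\max\{\rho,\eta,\sqrt{2C_4q}\},$$

which is below $\Theta$ for $q=c\Theta^2$ and small $c$.

**Lower bound.** Take an orbit satisfying (C2) with top exponent $\chi'>0$, and a unit vector $a$ in its top Oseledets space at time zero. Put $\iota=\chi'/8$ and $\sigma=7\chi'/8$, and define $T$ by $e^{-\sigma T}=\rho$.

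The matrix $e^{-tM}$ is stochastic for every $k$ and all $t\ge0$. Hence the forward kernel $e^{-(t-t')M}\otimes\Phi_0(t,t')$, for $t'\le t\le0$, has maximum norm at most $Ce^{\sigma t+7\sigma|t'|/4}$. It satisfies (C4) with $p=\infty$, uniformly in $k$.

Let $u$ maximize $W(\lambda(q))$. On $[-T,0]$ put

$$e^0(t)=e^{-(t+T)M}\Pi u\otimes\Phi_0(t,0)a ,$$

so that $\|e^0(t)\|_\infty\le Ce^{\sigma t}$. Repeat Step 4 of Appendix C on $[-T,0]$, using the forward kernel and only the maximum norm. For every small $\delta$ with $\eta\le\delta^2\rho^2$, we obtain a solution that starts within $\rho$ of $s(-T)$ and satisfies $\|e(0)-\delta e^0(0)\|_\infty\le C\delta^2$.

If $k\lambda(q)T\le1$, then

$$\|e^0(0)\|_1\ge\langle u,e^{-TM}\Pi u\rangle\ge q/3 .$$

Choosing $\delta=c_1q$ with a small constant $c_1$ gives $S\ge c_1q^2/6$. For $q=C\sqrt\Theta$ with large $C$, this is at least $\Theta$, and $\eta\le\rho^2\Theta\le\delta^2\rho^2$ holds. Since $T=\sigma^{-1}\ln(1/\rho)$, Eq. (13) follows. ∎
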